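\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BigSet}{\mathrm{Big}}
\newcommand{\med}{\mathrm{med}}

\title[Extensions of relatively convex cocompact groups]{Extensions of relatively convex cocompact groups: A hyperbolic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a subgroup of the mapping class group of a closed surface $S$ whose Cayley graph, coned off along finitely many reducible subgroups, quasi-isometrically embeds in the curve graph. We prove that the $\pi_1S$--extension $\Gamma$ of $G$ becomes hyperbolic when its vertex subgroups are coned off, and we determine its loxodromic elements. The reducible subgroups are arbitrary and no relative hyperbolicity is assumed. We also show that $\Gamma$ need not be a hierarchically hyperbolic group, even when $G$ is parabolically geometrically finite. This disproves a conjecture of Dowdall, Durham, Leininger and Sisto.
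\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus at least two, and $\dot S$ is $S$ with a marked point. Each subgroup $G<\Mod(S)$ has a preimage $\Gamma=\Gamma_G$ in $\Mod(\dot S)$, and the Birman sequence restricts to
\[1\to\pi_1S\to\Gamma\to G\to 1.\]
One would like to read the coarse geometry of $\Gamma$ from the way $G$ sits in $\Mod(S)$.

The model result is that $\Gamma$ is hyperbolic exactly when $G$ is convex cocompact \cite{FM,Ham05}, that is, when $G$ is finitely generated and its orbit maps to the curve graph $\CC(S)$ are quasi-isometric embeddings \cite{Ham05,KL}. Mosher asked for a version of this theory that allows reducible elements \cite{Mos06}. Dowdall, Durham, Leininger and Sisto treated lattice Veech groups: there $\Gamma$ becomes hyperbolic once certain \emph{vertex subgroups} are coned off, and these subgroups account for all elements that are not loxodromic \cite[Theorem 1.1]{DDLSI}. Bongiovanni extended the hyperbolicity statement to finitely generated Veech groups \cite{Bon}.

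The strongest result so far is due to Dowdall, Durham, Leininger, Russell and Sisto, who show that $\Gamma$ acts on a hyperbolic bundle of trees whenever $G$ is \emph{parabolically geometrically finite}, or PGF \cite[Theorem 1.4]{DDLRS}. This means that $G$ is finitely generated and hyperbolic relative to subgroups that are virtually abelian groups of multitwists, and that its coned-off Cayley graph equivariantly quasi-isometrically embeds in $\CC(S)$ \cite{DDLSII}. Allowing arbitrary reducible peripheral subgroups gives the \emph{reducibly geometrically finite} groups \cite{Uda,ABDHMW}. It is noted in \cite{DDLRS} that the bundle can be built for these too, but the theorem there concerns PGF groups.

We drop both the restriction on the peripheral subgroups and the relative hyperbolicity. Only the embedding in the curve graph is kept.

\begin{definition}\label{D:rcc}
A \emph{peripheral structure} on $G<\Mod(S)$ is a finite, possibly empty, list of pairs $(H_i,A_i)$, where $A_i$ is a nonempty multicurve and $H_i<G$ preserves $A_i$. We call $G$ \emph{convex cocompact relative to} this structure if, for some finite $\Sigma\subset G$, the set $\Sigma\cup\bigcup H_i$ generates $G$ and orbit maps from the corresponding Cayley graph to $\CC(S)$ are quasi-isometric embeddings.

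The group $\Gamma_{H_i}$ acts on the Bass--Serre tree $T_{A_i}$ dual to $A_i$. The \emph{vertex subgroups} of $\Gamma$ are the conjugates of the vertex stabilizers of these actions.
\end{definition}

An \emph{active domain} of $\gamma\in\Mod(\dot S)$ is a pseudo-Anosov component or a twisting annulus of a pure power of $\gamma$; see \S\ref{S:marked}.

\begin{theorem}\label{T:main}
Let $G<\Mod(S)$ be convex cocompact relative to pairs $(H_i,A_i)$, and let $\Upsilon_1,\dots,\Upsilon_r$ represent the conjugacy classes of vertex subgroups of its extension $\Gamma$. Then $\Gamma$ acts on a hyperbolic graph $\hat E$, equivariantly quasi-isometric to the Cayley graph of $\Gamma$ with respect to the union of a finite set and $\Upsilon_1,\dots,\Upsilon_r$.

An element of $\Gamma$ is loxodromic on $\hat E$ if and only if it has an active domain whose image in $S$ is cut by $gA_i$ for all $g\in G$ and all $i$. Every other element has bounded orbits.
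\end{theorem}

The theorem applies to every reducibly geometrically finite group, with any choice of invariant multicurves. It also applies to groups that are not relatively hyperbolic, such as $\Mod(S)$ itself with its curve stabilizers \cite{MM1}. With the empty structure it gives the hyperbolicity of extensions of convex cocompact groups.

For PGF groups the loxodromic elements have a simpler description, provided the multicurves are well chosen. A \emph{minimal support} of a peripheral subgroup $H$ is a multicurve that is minimal, under inclusion, among the supports of nontrivial multitwists in $H$. The \emph{minimal structure} on $G$ consists of the pairs $(\mathrm{Stab}_H(A),A)$, where $H$ runs over the given infinite peripheral subgroups and $A$ over representatives of the $H$--orbits of minimal supports.

\begin{theorem}\label{T:PGF}
A PGF group is convex cocompact relative to its minimal structure. For this structure, an infinite order element of $\Gamma$ is loxodromic on $\hat E$ if and only if none of its nontrivial powers lies in a vertex subgroup.
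\end{theorem}

Finitely generated Veech groups are PGF \cite{Tang}, and their minimal supports are the core multicurves of the cylinder decompositions in parabolic directions. So Theorems~\ref{T:main} and~\ref{T:PGF} recover \cite[Theorem 1.1]{DDLSI}, with the passage to powers made explicit.

For Veech groups, and more generally for PGF groups with cyclic peripheral subgroups, the hyperbolic action is the main step in proving that $\Gamma$ is a hierarchically hyperbolic group \cite{DDLSII,Bon,DDLRS}. The same conclusion is conjectured for all PGF groups in \cite[Conjecture 1.11]{DDLSII}, and the question is raised again in \cite[Question 1.5]{DDLRS}. Our last theorem shows that it fails in rank two, in every genus.

\begin{theorem}\label{T:notHHG}
Let $\tau_1,\tau_2,\tau_3$ be the Dehn twists about three distinct curves that bound a pair of pants in $S$, and let
\[H=\{\tau_1^{n_1}\tau_2^{n_2}\tau_3^{n_3}\mid n_1+n_2+n_3=0\}\cong\Z^2.\]
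Let $G$ be $H$, or any PGF group having $H$ as a peripheral subgroup. Then no finite index subgroup of $\Gamma_G$ is a hierarchically hyperbolic group.
\end{theorem}

By a theorem of Loa \cite[Theorem 1.1]{Loa}, one may take $G\cong\Z^2*\Z$ to be generated by $H$ and the twist about a sufficiently distant curve. Our argument uses the group action, and we make no claim about non-equivariant structures on these groups.

\subsection{Outline and proofs}
After the background in \S\ref{S:background}, we associate in \S\ref{S:setup} a space $E$ to any graph $B$ whose vertices are labelled by finite sets of curves. A horizontal section of $E$ is a consistent choice of side for every lift of every curve, as in Sageev's construction \cite{Sag}. These sections play the role of Mosher's sections built from ideal triples \cite{Mos96}. They have exact medians, which makes the part of $E$ between two sections a $1$--Lipschitz retract.

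In \S\ref{S:hyp} we prove that $E$ is hyperbolic when $B$ quasi-isometrically embeds in $\CC(S)$. The passage from flaring to ladders to the total space follows the strategy of \cite{BF,Mit,Ham05,MjS}. As in the combination theorem of \cite{DDLRS}, flaring is measured in $E$ and not in the fibers. We give a short direct proof of this passage, using the medians.

The main new ingredient is the proof of flaring. With arbitrary peripheral subgroups we have no control over the subsurface projections of the labels along a geodesic of $B$, so we do not try to show that any one label is crossed few times. Instead we build an auxiliary hyperbolic metric in which all curves far behind a given point of the geodesic are uniformly transverse to all curves far ahead of it. Two sections that are far apart near that point are separated by a long chain of disjoint lifts that alternate between the two kinds. This chain is long in the auxiliary metric, and that forces the sections apart at one end of the geodesic. The section closes with the classification of loxodromic elements.

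Theorem~\ref{T:notHHG} is proved in \S\ref{S:HHG}, which is independent of \S\S\ref{S:setup}--\ref{S:hyp}.

\subsection{Notation}
Graphs are simplicial with edges of length one, and $[x,y]$ is a geodesic. In \S\S\ref{S:setup}--\ref{S:hyp}, a constant is \emph{uniform} if it depends only on $S$ and on the number $\kappa$ of Definition~\ref{D:admissible}.

\section{Definitions and background}\label{S:background}

\subsection{Hyperbolicity}
We write $(x|y)_z$ for the Gromov product and refer to \cite{BH} for standard facts. A quasi-isometric embedding of hyperbolic geodesic spaces changes Gromov products by bounded multiplicative and additive errors. Let $U$ be a quasiconvex subset of a hyperbolic graph, and let $x',y'$ be nearest points of $U$ to $x,y$. For some $C_1$ depending only on the hyperbolicity and quasiconvexity constants:
\begin{itemize}
\item[(P1)] if $u\in U$, then $[x,u]$ passes within $C_1$ of $x'$, and $d(x,u)\ge d(x,x')+d(x',u)-C_1$;
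\item[(P2)] if $d(x',y')\ge C_1$, then $[x',y']$ lies in the $C_1$--neighborhood of $[x,y]$.
\end{itemize}
We use the criterion of Masur--Schleimer \cite{MS} and Bowditch \cite{Bow14} in the form given in \cite[Proposition 2.2]{DDLSI}.

\begin{proposition}\label{P:guess}
Let $V$ be an $R$--dense set of vertices in a connected graph $\Omega$. Suppose that each pair $p,q\in V$ lies in a connected subgraph $L(p,q)$, that $L(p,q)$ lies in the $\delta$--neighborhood of $L(p,r)\cup L(r,q)$ for all $p,q,r\in V$, and that $L(p,q)$ has diameter at most $\delta$ when $d(p,q)\le 3R$. Then $\Omega$ is hyperbolic, with constant depending only on $R$ and $\delta$.
\end{proposition}

\subsection{Curves and projections}
A \emph{curve} is an isotopy class of essential simple closed curves, and a \emph{domain} is an essential connected subsurface, possibly an annulus. A curve \emph{cuts} a domain if it cannot be isotoped off it, and a set of curves cuts a domain if one of its members does. For a domain $Y$ other than a pair of pants, $d_Y$ is the distance between projections to the curve graph $\CC(Y)$. If $\alpha,\beta$ cut $Y$, then $d_Y(\alpha,\beta)$ is bounded in terms of $i(\alpha,\beta)$. The graph $\CC(S)$ is hyperbolic \cite{MM1}. We need four further facts, in which $M$ depends only on $S$.
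\begin{itemize}
\item[(C1)] If every vertex of a geodesic in $\CC(S)$ cuts a proper domain $Y$, then the geodesic projects to a set of diameter at most $M$ in $\CC(Y)$ \cite[Theorem 3.1]{MM2}.
\item[(C2)] Any two curves are joined by a \emph{tight geodesic}. This is a sequence of multicurves such that every choice of components is a geodesic. For each proper domain, the terms that do not cut it are consecutive \cite[Lemmas 4.5 and 4.10]{MM2}.
\item[(C3)] Given a multicurve $w$ and a curve $\alpha$, there is a complete clean marking $\nu$ whose base contains $w$, with $d_Y(\nu,\alpha)\le M$ for every $Y$ cut by $\alpha$ but not by $w$ \cite[\S2]{BM}. There are finitely many $\Mod(S)$--orbits of complete clean markings.
\item[(C4)] Suppose curves $\alpha_k$ converge in the Hausdorff topology to a lamination containing a minimal lamination $\lambda$. Let $Y$ be the domain filled by $\lambda$, an annulus if $\lambda$ is closed. If $Y=S$, then $\alpha_k$ converges to the point of $\partial\CC(S)$ given by $\lambda$. If $Y\ne S$ and every $\alpha_k$ cuts $Y$, then the projections of the $\alpha_k$ leave every bounded subset of $\CC(Y)$.
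\end{itemize}
For nonannular $Y$, (C4) comes from the description of $\partial\CC(Y)$ in \cite{Kla,Ham06}. For an annulus it holds because the angles at which $\alpha_k$ crosses $\lambda$ tend to zero.

\subsection{The marked surface}\label{S:marked}
The group $\Mod(\dot S)$ acts on $\pi_1S$ by automorphisms, and hence on the circle $\partial\pi_1S$. For a curve $\alpha$ in $S$, the vertices of $T_\alpha$ correspond equivariantly to the curves in $\dot S$ that become $\alpha$ when the marked point is forgotten \cite{KLS}.

Every $\gamma\in\Mod(\dot S)$ has a \emph{pure} power \cite{Iva}. This power preserves each curve and each complementary component of its canonical reduction system, and is the identity or pseudo-Anosov on each component. The \emph{active domains} of $\gamma$ are the pseudo-Anosov components, together with the annuli about reduction curves on whose curve graphs the power is loxodromic. The power is loxodromic on the curve graph of each active domain. Every reduction curve is a boundary curve of an active domain, possibly an annulus.

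\subsection{Relative hyperbolicity}\label{S:relhyp}
In a relatively hyperbolic group, a subgroup with bounded orbits in the coned-off Cayley graph is finite or conjugate into a peripheral subgroup. The peripheral subgroups form an almost malnormal family. See \cite{Bow12,Osin}.

\section{Setup and notation}\label{S:setup}

\subsection{Walls and orientations}
A \emph{wall} is the pair of endpoints in $\partial\pi_1S$ of a lift of a curve, and its \emph{sides} are the two complementary open arcs. Given a hyperbolic metric on $S$, we regard walls as geodesics and sides as half-planes. Distinct walls have no common endpoint, so they cross or are disjoint. A \emph{wall of} a set of curves is a lift of one of its members.

An \emph{orientation} chooses a side of every wall, so that any two chosen sides meet, and so that for each curve $\alpha$ the choices on its lifts point to a vertex of $T_\alpha$ and not to an end. The group $\Mod(\dot S)$ acts on the set $\CO$ of orientations. A point of the hyperbolic plane lying on no wall defines an orientation. So do three distinct points of the circle that are not endpoints of walls: choose each side by majority. The majority vote $\med(x,y,z)$ of three orientations is again an orientation.

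Let $\CW(x,y)$ be the set of walls on which $x,y\in\CO$ differ. It contains finitely many lifts of each curve. For distinct $\ell,\ell'\in\CW(x,y)$, write $\ell<\ell'$ if the $y$--side of $\ell$ contains that of $\ell'$. Put
\[I(x,y)=\{z\in\CO\mid\CW(x,z)\subset\CW(x,y)\}=I(y,x).\]

\begin{lemma}\label{L:walls}
Let $x,y\in\CO$.
\begin{enumerate}
\item Distinct walls of $\CW(x,y)$ cross or are comparable. A wall that separates two walls of $\CW(x,y)$ belongs to $\CW(x,y)$.
\item The map $z\mapsto\CW(x,z)$ is a bijection from $I(x,y)$ to the downward closed subsets of $\CW(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two $x$--sides meet, as do any two $y$--sides. So if two walls of $\CW(x,y)$ are disjoint, then the $x$--side of one misses the $y$--side of the other, and they are comparable. A wall separating $\ell<\ell'$ has the $x$--side of $\ell$ on one side and the $y$--side of $\ell'$ on the other, so $x$ and $y$ differ on it. For (2), the $x$--side of $\ell$ misses the $y$--side of $\ell'\neq\ell$ exactly when $\ell<\ell'$. Hence reversing $x$ on a subset of $\CW(x,y)$ gives an orientation exactly when the subset is downward closed.
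\end{proof}

Given a finite set of curves, list its walls in $\CW(x,y)$ as $\ell_1,\dots,\ell_m$, in an order extending $<$. Let $z_i\in I(x,y)$ correspond to the downward closure of $\{\ell_1,\dots,\ell_i\}$. We call $x=z_0,\dots,z_m$ a \emph{chain} from $x$ to $y$ for this set of curves. Among the walls of these curves, $z_{i-1}$ and $z_i$ differ only on $\ell_i$, and $z_m$ agrees with $y$.

\subsection{Labelled graphs}

\begin{definition}\label{D:admissible}
Let $B$ be a connected graph in which each vertex $b$ is labelled by a nonempty set of curves $\mu_b$. We call $B$ \emph{$\kappa$--admissible} if, for all vertices $b,b'$ and all $\alpha\in\mu_b$, $\beta\in\mu_{b'}$,
\begin{itemize}
\item[(A1)] $|\mu_b|\le\kappa$, and $i(\alpha,\beta)\le\kappa$ if $b,b'$ are equal or adjacent;
\item[(A2)] $d_B(b,b')\le\kappa\,d_S(\alpha,\beta)+\kappa$.
\end{itemize}
\end{definition}

From now on $B$ is $\kappa$--admissible, with $\kappa$ an integer. Choosing a curve from each label gives a uniform quasi-isometric embedding in $\CC(S)$, so $B$ is uniformly hyperbolic.

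\begin{lemma}\label{L:grid}
There is a uniform integer $C$ such that, if $b,b'$ are equal or adjacent, one cannot find $C$ walls of $\mu_b$ that all cross each of $C$ walls of $\mu_{b'}$.
\end{lemma}
\begin{proof}
By the pigeonhole principle it suffices to consider $n$ lifts of a curve $\alpha$ that all cross $n$ lifts of a curve $\beta$, where $i(\alpha,\beta)\le\kappa$. There are finitely many such pairs up to $\Mod(S)$. So for a uniform $\epsilon>0$, there is a hyperbolic metric in which distinct lifts of $\alpha$ are $\epsilon$ apart, and likewise for $\beta$. The outermost lifts bound a quadrilateral in which both pairs of opposite sides are at least $(n-1)\epsilon$ apart. Quadrilaterals in the hyperbolic plane are thin, so $n$ is bounded.
\end{proof}

\subsection{The total space and its ladders}
Let $d_\alpha(x,y)$ be the number of lifts of a curve $\alpha$ in $\CW(x,y)$, and put $d_b=\sum_{\alpha\in\mu_b}d_\alpha$. Let $E=E(B)$ be the graph whose vertices are the pairs $(b,x)$, with $b$ a vertex of $B$ and $x\in\CO$. A \emph{horizontal} edge joins $(b,x)$ to $(b',x)$ when $b,b'$ are adjacent. A \emph{vertical} edge joins $(b,x)$ to $(b,y)$ when $x\ne y$ and $d_b(x,y)\le1$.

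The projection $E\to B$ is $1$--Lipschitz, so each \emph{section} $B\times\{x\}$ is an isometrically embedded copy of $B$. Write $D_b(x,y)$ for the distance in $E$ from $(b,x)$ to $(b,y)$. A chain for $\mu_b$ shows that $E$ is connected and gives the first of the inequalities
\begin{equation}\label{E:D}
D_b\le d_b+1,\qquad |D_b-D_{b'}|\le 2d_B(b,b').
\end{equation}

The \emph{ladder} $E[x,y]$ is the full subgraph on the vertices $(b,z)$ with $z\in I(x,y)$. If $\med(x,y,z)$ and $\med(x,y,z')$ differ on a wall, then so do $z$ and $z'$. Hence
\[(b,z)\mapsto(b,\med(x,y,z))\]
is a $1$--Lipschitz retraction of $E$ onto $E[x,y]$, and ladders are isometrically embedded. For a chain, retracting onto $E[z_{i'},z_{j'}]$ shows that
\begin{equation}\label{E:mono}
D_b(z_{i'},z_{j'})\le D_b(z_i,z_j)\quad\text{whenever }i\le i'\le j'\le j.
\end{equation}

\begin{lemma}\label{L:level}
Let $u,z\in I(x,y)$.
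\begin{enumerate}
\item If $b,b'$ are equal or adjacent, $d_b(x,u)\le d_b(x,z)$ and $d_{b'}(x,u)\ge d_{b'}(x,z)$, then $D_b(u,z)\le 2C+2$.
\item Any path in $E[x,y]$ from $B\times\{x\}$ to $B\times\{y\}$ passes within $2C+2$ of $B\times\{z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\CW_1=\CW(x,u)\setminus\CW(x,z)$ and $\CW_2=\CW(x,z)\setminus\CW(x,u)$. By Lemma~\ref{L:walls}, every wall of $\CW_1$ crosses every wall of $\CW_2$. So either $\CW_2$ has fewer than $C$ walls of $\mu_b$, or $\CW_1$ has fewer than $C$ walls of $\mu_{b'}$. The hypotheses then give $d_b(u,z)<2C$ or $d_{b'}(u,z)<2C$, respectively, and (1) follows from \eqref{E:D}.

For (2), the function $(b,u)\mapsto d_b(x,u)-d_b(x,z)$ starts nonpositive, ends nonnegative, and changes by at most one along vertical edges. So it vanishes at a vertex or changes sign along a horizontal edge. In either case (1) applies.
\end{proof}

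\subsection{The space $\hat E$}
Let $G$ be as in Theorem~\ref{T:main}. Take $B$ to be its coned-off Cayley graph. The vertices are the elements $g\in G$ and the \emph{cone vertices} $gH_i$, and $g$ is joined to $gH_i$ and to $gs$ for $s\in\Sigma$. Fix a finite set of curves $\mu$ that fills $S$, and label $g$ by $g\mu$ and $gH_i$ by $gA_i$. There are finitely many $G$--orbits of vertices and edges, which gives (A1), and (A2) is the hypothesis on $G$. Thus $B$ is admissible, and $\Gamma$ acts on $E(B)$.

\begin{definition}
The graph $\hat E$ is the quotient of $E(B)$ that identifies $(b,x)$ with $(b,y)$ whenever $d_b(x,y)=0$.
\end{definition}

The preimage of each vertex has diameter at most one, so $E\to\hat E$ is an equivariant quasi-isometry. The fiber of $\hat E$ over $gH_i$ is the tree $T_{gA_i}$.

\begin{proposition}\label{P:Cayley}
The group $\Gamma$ has finitely many orbits of edges in $\hat E$. It is generated by a finite set together with $\Upsilon_1,\dots,\Upsilon_r$, and the resulting Cayley graph is equivariantly quasi-isometric to $\hat E$.
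\end{proposition}
\begin{proof}
The restriction of an orientation to the walls of a finite set of curves is a vertex of the dual cube complex, on which $\pi_1S$ acts cocompactly \cite{Sag}. Vertical edges over $b$ are edges of the complex for $\mu_b$. Horizontal edges over an edge $bb'$ are determined by vertices of the complex for $\mu_b\cup\mu_{b'}$. So there are finitely many orbits of edges.

The stabilizers of vertices over cone vertices are the vertex subgroups. An element fixing a vertex over $g\in G$ lies in $\pi_1S$ and is elliptic in $T_\alpha$ for all $\alpha\in g\mu$, so it is trivial. Choose a finite connected subgraph $F\subset\hat E$ meeting every orbit of edges. The elements $\gamma$ with $\gamma F\cap F\ne\emptyset$ generate $\Gamma$, and the orbit map from the corresponding Cayley graph is a quasi-isometry. These elements form finitely many cosets of vertex stabilizers, and the proposition follows.
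\end{proof}

\section{Hyperbolicity of $\hat E$}\label{S:hyp}

By Proposition~\ref{P:Cayley}, the first part of Theorem~\ref{T:main} is a special case of the following statement, in which no group appears.

\begin{theorem}\label{T:hyp}
If $B$ is $\kappa$--admissible, then $E(B)$ is uniformly hyperbolic.
\end{theorem}

The theorem rests on two propositions.

\begin{proposition}[Flaring]\label{P:flare}
There are a uniform constant $K_0$ and a uniform function $n\colon\mathbb N\to\mathbb N$ with the following property. Let $b$ be a vertex of a geodesic $[a,a']$ in $B$, at distance at least $n(N)$ from both ends. If $D_a(x,y)\le N$ and $D_{a'}(x,y)\le N$, then $D_b(x,y)\le K_0$.
\end{proposition}

\begin{proposition}\label{P:ladder}
If $B$ is finite, then every ladder is uniformly hyperbolic.
\end{proposition}

We first deduce the theorem from Proposition~\ref{P:ladder}. That proposition is derived from flaring in \S\ref{S:ladders}, and flaring is proved in \S\S\ref{S:metrics}--\ref{S:flaring}.

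\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{T:hyp}]
Suppose first that $B$ is finite. For vertices $p=(a,x)$ and $q=(a',y)$, let $L(p,q)$ be a geodesic joining them in $E[x,y]$. It is also a geodesic of $E$, so by Proposition~\ref{P:guess} it suffices to show that these paths form uniformly slim triangles.

Let $r=(a'',w)$ be a third vertex, put $z=\med(x,y,w)$, and let $p',q',r'$ be nearest points of $B\times\{z\}$ to $p,q,r$. Choose geodesics $[p,p']$ in $E[x,z]$, $[q,q']$ in $E[y,z]$ and $[r,r']$ in $E[w,z]$, and join $p',q',r'$ by geodesics in the section. The concatenation $[p,p'][p',q'][q',q]$ lies in the hyperbolic space $E[x,y]$, in which the section is uniformly quasiconvex. By Lemma~\ref{L:level}(2), some point $s$ of the section is within $2C+2$ of $L(p,q)$. Then (P1) gives
\begin{align*}
d(p,q)&\ge d(p,s)+d(s,q)-4C-4\\
&\ge d(p,p')+d(p',q')+d(q',q)-2C_1-4C-4.
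\end{align*}
So the concatenation is a uniform quasigeodesic, and is at uniformly bounded Hausdorff distance from $L(p,q)$. The same holds for the other two sides. The three concatenations form a uniformly slim triangle because $B$ is hyperbolic. This proves the finite case.

In general, take four vertices of $E(B)$ and six geodesics joining them. Their projection to $B$ has a finite vertex set $F$. Let $\delta\in\mathbb N$ be a hyperbolicity constant for $B$. The union $F'$ of one geodesic for each pair in $F$ is $2\delta$--quasiconvex. Add one geodesic for each pair of vertices of $F'$ at distance at most $4\delta+1$, and let $B'$ be the full subgraph on the resulting vertex set. Then $B'$ is finite and uniformly quasi-isometrically embedded in $B$, so it is $\kappa'$--admissible for a uniform $\kappa'$. The subgraph $E(B')\subset E(B)$ contains the six geodesics, so the four vertices have the same mutual distances in both graphs. By the finite case, they satisfy Gromov's four point condition with a uniform constant.
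\end{proof}

\subsection{Ladders are hyperbolic}\label{S:ladders}
Let $B$ be finite. Fix $x,y\in\CO$ and a chain $z_0,\dots,z_m$ from $x$ to $y$ for the union of all labels. Write $(b,i)$ for $(b,z_i)$ and $D_b(i,j)$ for $D_b(z_i,z_j)$. Note that $D_b(i,i+1)\le1$ for all $b$. For $u\in I(x,y)$ and any $b$, some $i$ has $d_b(x,z_i)=d_b(x,u)$. So by Lemma~\ref{L:level}(1) the vertices $(b,i)$ are $R_0$--dense in $E[x,y]$, where $R_0=2C+3$. Put
\[K=\max\{2K_0+1,6R_0\},\qquad U(i,j)=\{b\mid D_b(i,j)\le K\}.\]
By flaring, each $U(i,j)$ is $n(K)$--quasiconvex. By \eqref{E:mono}, these sets shrink as the interval between $i$ and $j$ grows.

Given $p=(a,k)$ and an index $l$, let $k'$ be the index between $l$ and $k$, inclusive, that is farthest from $l$ subject to $U(l,k')\ne\emptyset$. The \emph{foot} $\phi_l(p)$ is a nearest vertex of $U(l,k')$ to $a$. In particular $\phi_k(p)=a$. Observe that
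\begin{equation}\label{E:neck}
\text{if $k'\ne k$, then $D_b(l,k')=K$ for all $b\in U(l,k')$,}
\end{equation}
since otherwise $k'$ could be moved one step further. In this case flaring shows that $U(l,k')$ has diameter less than $2n(K)$.

\begin{lemma}\label{L:feet}
Let $p=(a,k)$, let $j$ lie between $l$ and $k$, and suppose $U(l,j)\ne\emptyset$. Then $\phi_l(p)$ is uniformly close to any nearest vertex $e$ of $U(l,j)$ to $\phi_j(p)$.
\end{lemma}
\begin{proof}
Say $l\le j\le k$. Put $c=\phi_l(p)\in U(l,k')$ and $c'=\phi_j(p)\in U(j,k'')$, with $k',k''$ as in the definition of feet. By \eqref{E:mono} we have $j\le k'\le k''$, so $c\in U(l,j)$ and $c,c'\in U(j,k')$. By (P1), $[c,c']$ has a vertex $e'$ within $C_1$ of $e$. Thus $D_{e'}(l,j)\le N$, where $N=K+2C_1$.

It suffices to bound $d(c,e')$, and we may assume it is at least $2n(N)$. Let $f\in[c,e']$ be at distance $n(N)$ from $e'$. Apply flaring to $z_l,z_j$ along $[c,e']$, and to $z_j,z_{k'}$ along $[c,c']$. This gives $D_f(l,k')\le2K_0<K$. By \eqref{E:neck} we have $k'=k$, and hence $k''=k$. So $c$ and $c'$ are nearest points to $a$ in $U(l,k)$ and $U(j,k)$, respectively, and both sets contain $c$ and $f$. By (P1),
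\[d(a,c)\ge d(a,c')+d(c',f)+d(f,c)-C_1\ge d(a,f)+d(f,c)-C_1.\]
Since $d(a,f)\ge d(a,c)$, we get $d(f,c)\le C_1$, which bounds $d(c,e')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ladder}]
For $p=(a,i)$ and $q=(a',j)$, consider the horizontal segments
\[L_l(p,q)=[\phi_l(p),\phi_l(q)]\times\{l\}.\]
Since $U(l,l+1)$ contains every vertex, Lemma~\ref{L:feet} shows that $\phi_l(p)$ and $\phi_{l+1}(p)$ are uniformly close, and likewise for $q$. Let $L(p,q)$ be the union of the $L_l(p,q)$ for $l$ between $i$ and $j$, together with paths of uniformly bounded length joining consecutive segments. This subgraph is connected and contains $p$ and $q$. We check the two conditions of Proposition~\ref{P:guess}.

If $d(p,q)\le3R_0$, then $a,a'\in U(i,j)$. So $\phi_l(p)=a$ and $\phi_l(q)=a'$ for all $l$ between $i$ and $j$, and $L(p,q)$ has uniformly bounded diameter by \eqref{E:mono}.

Now let $p,q,r$ have indices $i\le j\le k$, and let $i\le l\le j$. We claim that $L_l(q,r)$ has uniformly bounded length or lies uniformly close to $L(q,r)$. If $U(l,j)$ is empty, then $\phi_l(q)$ and $\phi_l(r)$ lie in the same set $U(l,k')$ with $k'<j$, which has diameter less than $2n(K)$. Otherwise, by Lemma~\ref{L:feet}, they are uniformly close to the nearest points of $U(l,j)$ to $\phi_j(q)$ and $\phi_j(r)$. If they are far apart, then by (P2) and quasiconvexity each $b\in[\phi_l(q),\phi_l(r)]$ is uniformly close to both $[\phi_j(q),\phi_j(r)]$ and $U(l,j)$. Then $(b,l)$ is uniformly close to $(b,j)$, and hence to $L_j(q,r)$. This proves the claim.

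The segments $L_l(p,q)$, $L_l(p,r)$ and $L_l(q,r)$ form a slim triangle in a copy of $B$. By the claim, $L_l(p,q)$ is uniformly close to $L(p,r)\cup L(q,r)$, and $L_l(p,r)$ is uniformly close to $L(p,q)\cup L(q,r)$. The same argument applies for $j\le l\le k$ with $p$ and $r$ exchanged. This accounts for every segment of the three sides, so the triangle is uniformly slim.
\end{proof}

\subsection{Transverse metrics}\label{S:metrics}
The next proposition concerns only curves in $S$. Gromov products are taken in $\CC(S)$.

\begin{proposition}\label{P:metric}
For each $Q$ there are $R,\epsilon,\rho>0$ and a function $r\colon\mathbb N\to\mathbb N$ with the following property. Let $\alpha_0,\beta_0,v$ be curves with $(\alpha_0|\beta_0)_v\le Q$. Call a curve $\alpha$ \emph{backward} if $(\alpha|\alpha_0)_v\ge R$, and a curve $\beta$ \emph{forward} if $(\beta|\beta_0)_v\ge R$. Then there are a hyperbolic metric $X$ on $S$ and a curve $c$ with $d_S(v,c)\le R$ such that the following hold in the universal cover $\widetilde X$.
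\begin{enumerate}
\item Distinct lifts of $c$ are at least $\epsilon$ apart.
\item If $\alpha$ is backward and $\beta$ is forward, then disjoint lifts of $\alpha$ and $\beta$ are at least $\epsilon$ apart.
\item If moreover $d_S(v,\alpha),d_S(v,\beta)\ge r(N)$, then any two walls at distance at least $\rho$ are separated by more than $N$ lifts of $\alpha$ or by more than $N$ lifts of $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a marking.} A tight geodesic from $\alpha_0$ to $\beta_0$ has a term $w$ whose distance to $v$ is bounded in terms of $Q$. Let $c$ be a component of $w$, and let $\nu$ be the marking that (C3) gives for $w$ and $\alpha_0$. We claim that if $R$ is large in terms of $Q$, then there is $Q'$, depending only on $Q$ and $S$, such that every backward $\alpha$ and forward $\beta$ satisfy:
\begin{itemize}
\item[(i)] $(\alpha|\beta)_c\le Q'$;
\item[(ii)] for each proper domain $Y$ other than a pair of pants, one of $\alpha,\beta$ cuts $Y$ and has $d_Y$--distance at most $Q'$ from $\nu$.
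\end{itemize}
Hyperbolicity of $\CC(S)$ gives (i), with a bound independent of $R$ once $R$ is large.

For (ii), suppose first that $d_S(v,\partial Y)\ge R/2$. By (i), the geodesics $[c,\alpha]$ and $[c,\beta]$ cannot both pass within distance one of $\partial Y$. So all vertices of one of them cut $Y$, and (C1) applies.

Suppose instead that $d_S(v,\partial Y)<R/2$. The geodesics $[\alpha,\alpha_0]$ and $[\beta,\beta_0]$ stay at distance at least $R$ from $v$. So all their vertices cut $Y$, and $d_Y(\alpha,\alpha_0),d_Y(\beta,\beta_0)\le M$. If $w$ does not cut $Y$, then $d_Y(\nu,\alpha_0)\le M$ by the choice of $\nu$. If $w$ cuts $Y$, then by (C2) so do all terms on one side of $w$, and (C1) bounds $d_Y(w,\alpha_0)$ or $d_Y(w,\beta_0)$. This proves (ii).

Up to $\Mod(S)$ there are finitely many pairs $(\nu,c)$. We may therefore fix one of them, fix any hyperbolic metric $X$, and find constants that work for the set $\CP$ of all pairs $(\alpha,\beta)$ satisfying (i) and (ii). Item (1) is then clear.

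\emph{Step 2: transversality.} There is $\theta>0$ such that, for all $(\alpha,\beta)\in\CP$, every tangent line to the geodesic $\alpha$ is at least $\theta$ from every tangent line to $\beta$ in the projective tangent bundle of $X$. Otherwise some sequence $(\alpha_k,\beta_k)$ in $\CP$ has Hausdorff limits with a common leaf, and hence with a common minimal sublamination $\lambda$. By (C4), this contradicts (i) if $\lambda$ fills $S$, and it contradicts (ii) if $\lambda$ fills a proper domain. Disjoint geodesics that come close together have nearby tangent lines, so (2) follows.

\emph{Step 3: two limit laminations.} Suppose that (3) fails for every $\rho=j\in\mathbb N$. For each $j$ there are then $N_j$ and pairs $(\alpha_k,\beta_k)\in\CP$, with both curves tending to infinity in $\CC(S)$, and for each $k$ two walls at distance at least $j$ that are separated by at most $N_j$ lifts of each of $\alpha_k,\beta_k$. Let $\sigma_k$ be the middle segment of length $j/2$ of their common perpendicular. There are angles $\theta_j\to0$ such that any geodesic crossing $\sigma_k$ at an angle greater than $\theta_j$ separates the two walls. After applying deck transformations and passing to a subsequence, $\sigma_k$ converges to a segment $\sigma^j$ with midpoint in a fixed compact set.

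Fix a nonprincipal ultrafilter. Let $\Lambda_j^-$ be the set of geodesics $\ell$ in $\widetilde X$ such that, for every neighborhood of $\ell$ in the space of geodesics, the number of lifts of $\alpha_k$ in that neighborhood has ultralimit $\infty$. Define $\Lambda_j^+$ in the same way from the $\beta_k$. These sets are closed, invariant and free of crossings, so they define geodesic laminations of $X$. They have the following properties.
\begin{itemize}
\item[(a)] Each of them meets every simple closed geodesic, as a subset of $X$.
\item[(b)] Their tangent lines are at least $\theta$ apart.
\item[(c)] No leaf of either crosses the interior of $\sigma^j$ at an angle greater than $\theta_j$.
\end{itemize}
For (a), a fixed curve has intersection numbers with $\alpha_k$ and $\beta_k$ tending to infinity, and the geodesics meeting a compact segment form a compact set. Property (b) follows from Step 2, and (c) from the bound $N_j$.

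Let $j\to\infty$ along a subsequence. The laminations $\Lambda_j^\pm$ have Hausdorff limits $\Lambda^\pm$ satisfying (a) and (b). The segments $\sigma^j$ converge to a complete geodesic that crosses neither limit transversally.

\emph{Step 4: a contradiction.} The closure of this geodesic in the unit tangent bundle of $X$ contains a minimal set of the geodesic flow. Let $Z\subset X$ be its image. No geodesic of the minimal set crosses $\Lambda^\pm$ transversally. So for each sign, $Z$ is either a minimal sublamination of $\Lambda^\pm$ or disjoint from $\Lambda^\pm$.

Suppose $Z$ is a sublamination of one of them, say $\Lambda^-$. By (b), it is disjoint from $\Lambda^+$. A minimal lamination is a Hausdorff limit of simple closed geodesics \cite{CEG}, so some simple closed geodesic misses $\Lambda^+$. This contradicts (a).

Hence the compact set $Z$ lies in a component $\Omega$ of $X\setminus(\Lambda^-\cup\Lambda^+)$. By recurrence, $\Omega$ contains an essential loop, and therefore an essential simple closed curve. The lifts of $\Omega$ are convex, so the geodesic representative of this curve lies in the closure of $\Omega$ and crosses neither lamination transversally. By (a) it is a leaf of both, contradicting (b).
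\end{proof}

\subsection{Flaring}\label{S:flaring}

\begin{proof}[Proof of Proposition~\ref{P:flare}]
Write the geodesic as $(b_t)$ with $b_0=b$, oriented from $a$ to $a'$. Choose $v_t\in\mu_{b_t}$, $\alpha_0\in\mu_a$ and $\beta_0\in\mu_{a'}$. There is a uniform $Q\ge1$ such that a Gromov product $\Pi$ in $B$ and any corresponding product $\Pi'$ of curves from the labels satisfy $\Pi/Q-Q\le\Pi'\le Q\Pi+Q$. In particular $(\alpha_0|\beta_0)_{v_t}\le Q$. Proposition~\ref{P:metric} provides a metric $X_t$ and a curve $c_t$ for each $t$, with uniform $R,\epsilon,\rho$ and $r$.

We will use repeatedly that if $\ell_1<\dots<\ell_k$ are walls, then in any hyperbolic metric the distance from $\ell_1$ to $\ell_k$ is at least the sum of the distances between consecutive walls.

\emph{Step 1.} There is $n_1=n_1(N)$ such that, if $b_t$ is at least $n_1$ from $a$ and $a'$, then
\[d_{c_t}(x,y)\le N',\quad\text{where }N'=N^2\lceil\rho/\epsilon+1\rceil.\]

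The vertical edges of a path of length at most $N$ from $(a,x)$ to $(a,y)$ give a sequence $x=x_0,x_1,\dots$ ending at $y$ after at most $N$ steps. For each step there is a curve $\alpha_i$, in the label of a vertex within $N$ of $a$, with $d_{\alpha_i}(x_{i-1},x_i)\le1$. In the same way we get orientations $y_j$ and curves $\beta_j$ from $a'$. Choose $n_1$ with $(n_1-N)/Q-Q\ge\max\{R,r(1)\}$. Then at $v_t$ every $\alpha_i$ is backward, every $\beta_j$ is forward, and all are at distance at least $r(1)$.

Every wall of $\CW(x,y)$ lies in one of the at most $N^2$ sets $\CW(x_{i-1},x_i)\cap\CW(y_{j-1},y_j)$. Suppose such a set contains at least $\rho/\epsilon+1$ lifts of $c_t$. By Proposition~\ref{P:metric}(1), the outermost two are at least $\rho$ apart in $\widetilde X_t$. By Proposition~\ref{P:metric}(3), they are separated by two lifts of $\alpha_i$ or by two lifts of $\beta_j$. These lie in the same set by Lemma~\ref{L:walls}(1), contradicting the choice of $\alpha_i$ or $\beta_j$. This proves Step 1.

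\emph{Step 2.} Choose integers $s\ge Q(R+Q)$ and $n_2$ with $n_2/Q-Q-R\ge\max\{R,r(N')\}$, where $s$ is uniform. Put $n(N)=n_1+n_2+s$. Then no two walls of $\CW(x,y)$ are at distance $\rho$ or more in $\widetilde X_0$.

Indeed, at $v_0$ the curve $c_{-n_2}$ is backward, the curve $c_{n_2}$ is forward, and both are at distance at least $r(N')$. By Step 1, each has at most $N'$ lifts in $\CW(x,y)$. Now apply Proposition~\ref{P:metric}(3) and Lemma~\ref{L:walls}(1).

\emph{Step 3.} Take a chain from $x$ to $y$ for the union of the $\mu_{b_t}$ with $|t|\le s$, and put $J=(2C+1)\kappa$. Call a consecutive block in its list of walls \emph{complete} if it has at least $J$ walls of $\mu_{b_t}$ for every $|t|\le s$. Starting from the beginning, cut the list into shortest complete blocks, followed by a remainder that is not complete. Each of these pieces has at most $J$ walls of some $\mu_{b_t}$. By \eqref{E:D}, the orientations at its two ends are within $D_b$--distance $2s+J+1$, where we take $y$ as the end of the remainder. So it suffices to show that there are fewer than $k=2s\lceil\rho/\epsilon\rceil+1$ complete blocks, for then we may take $K_0=k(2s+J+1)$.

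Suppose there are at least $k$. Let $t_1=-s,t_2,\dots,t_k$ run back and forth between $-s$ and $s$ in steps of size one. In the $i$th block choose $2C+1$ lifts of a single curve of $\mu_{b_{t_i}}$. They are linearly ordered, and we let $\ell_i$ be the middle one. By Lemma~\ref{L:grid}, one of the $C$ chosen walls above $\ell_i$ is disjoint from one of the $C$ chosen walls below $\ell_{i+1}$. These two are comparable, and the first is the smaller because it comes earlier in the list. Therefore
\[\ell_1<\ell_2<\dots<\ell_k.\]
The walls $\ell_1,\ell_{2s+1},\ell_{4s+1},\dots,\ell_k$ belong alternately to $\mu_{b_{-s}}$ and $\mu_{b_s}$. By the choice of $s$, the curves of these two labels are respectively backward and forward at $v_0$. By Proposition~\ref{P:metric}(2), consecutive walls in this subsequence are at least $\epsilon$ apart in $\widetilde X_0$. So $\ell_1$ and $\ell_k$ are at least $\rho$ apart, contradicting Step 2.
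\end{proof}

This completes the proof of Theorem~\ref{T:hyp}.

\subsection{Loxodromic elements}\label{S:lox}
We return to the setting of Theorem~\ref{T:main}. Passing to a power does not change the type of an isometry, so let $\gamma\in\Gamma$ be pure, with image $g\in G$. Let $\dot W$ be the complementary component of its canonical reduction system that contains the marked point, and let $W$ be the image of $\dot W$ in $S$. Then $\gamma$ preserves the limit set $\partial\widetilde W\subset\partial\pi_1S$ of the lift of $W$ through the base point. This set consists of two points if $W$ is an annulus, and is uncountable otherwise.

\begin{lemma}\label{L:inside}
If $\mu_b$ does not cut $W$, then there is $x\in\CO$ with $d_b(x,\gamma^kx)\le1$ for all $k$. If $g$ also fixes $b$, then $\gamma^2$ fixes a vertex of $\hat E$ over $b$.
\end{lemma}
\begin{proof}
Fix a hyperbolic metric. Choose a point in the convex hull of $\partial\widetilde W$ that lies on no wall, except the hull itself when $W$ is an annulus. This point defines an orientation $x$, where in the annular case we choose either side of the hull. Consider a wall, other than the hull, that has $\partial\widetilde W$ in the closure of one side. Then $x$ chooses that side, and so does every $\gamma^kx$, since $\gamma$ preserves $\partial\widetilde W$. Every wall of $\mu_b$ is of this kind, except possibly the hull. Both statements follow.
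\end{proof}

The labels of the vertices $g\in G$ fill $S$, so they cut every domain. The next proposition therefore completes the proof of Theorem~\ref{T:main}.

\begin{proposition}\label{P:lox}
If $\gamma$ has an active domain whose image is cut by every label, then $\gamma$ is loxodromic on $\hat E$. Otherwise $\gamma$ has bounded orbits, and at least one of the following holds:
\begin{enumerate}
\item $W$ is not an annulus and $\gamma$ is the identity on $\dot W$;
\item the label of some cone vertex does not cut $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
A vertex of $\hat E$ over $b$ determines a vertex of $T_\alpha$ for each $\alpha\in\mu_b$, and hence a finite set of curves in $\dot S$ with image $\mu_b$. This assignment is equivariant. Since there are finitely many orbits of edges, curves assigned to equal or adjacent vertices have bounded intersection number. Let $Y$ be an active domain whose image is cut by every label. Then each of these sets of curves cuts $Y$, and subsurface projection gives a coarsely Lipschitz, $\langle\gamma\rangle$--equivariant map $\hat E\to\CC(Y)$. As $\gamma$ is loxodromic on $\CC(Y)$, it is loxodromic on $\hat E$.

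Now suppose there is no such domain. Then $\gamma$ is not pseudo-Anosov on $\dot S$, so $g$ fixes a curve and has bounded orbits in $B$ by (A2). If $\gamma$ is pseudo-Anosov on $\dot W$, then $\dot W$ is active and (2) holds. If $W$ is an annulus, then a boundary curve of $\dot W$ is a boundary curve of an active domain. A label that does not cut the image of this domain does not cut $W$, so again (2) holds. The only remaining case is (1).

In case (1), $\gamma$ centralizes $\pi_1W$, so it fixes $\partial\widetilde W$ pointwise. It therefore fixes the orientation $x$ defined by three points of $\partial\widetilde W$ that are not endpoints of walls. In case (2), Lemma~\ref{L:inside} applies. Either way there are $b$ and $x$ for which $D_b(x,\gamma^kx)$ is bounded, and
\[d\big((b,x),\gamma^k(b,x)\big)\le D_b(x,\gamma^kx)+d_B(b,g^kb)\]
is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PGF}]
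Any two multitwists in a peripheral subgroup $H$ have commuting powers, so all their supports lie in one multicurve. Hence $H$ has finitely many minimal supports, and their stabilizers have finite index in $H$. Replacing $H$ by these stabilizers, and discarding finite peripheral subgroups, does not change the equivariant quasi-isometry type of the coned-off Cayley graph. This proves the first statement. Each cone vertex $b$ comes from a conjugate $H_b$ of a peripheral subgroup. Its label is a minimal support of $H_b$, and every multitwist in $H_b$ fixes $b$.

An element with a nontrivial power in a vertex subgroup is not loxodromic. Conversely, let $\gamma$ have infinite order and not be loxodromic. As in Proposition~\ref{P:lox}, its image $g$ has bounded orbits in $B$. By \S\ref{S:relhyp}, after passing to a power we may assume that $\gamma$ is pure and that $g$ is trivial or a multitwist in a conjugate $H$ of a peripheral subgroup. By Lemma~\ref{L:inside}, it suffices to find a cone vertex fixed by $g$ whose label does not cut $W$.

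If $g=1$, then $\gamma$ is a nontrivial element of $\pi_1S$ and cannot centralize a nonabelian subgroup of $\pi_1S$. So alternative (2) of Proposition~\ref{P:lox} holds, and we are done.

If $g\ne1$, then its support contains a minimal support $A$ of $H$. We are done unless some component $\alpha$ of $A$ cuts $W$. Since the multitwist $g$ preserves $\partial W$, the curve $\alpha$ does not cross $\partial W$. So $\alpha$ is a nonperipheral curve in $W$, and $g$ moves a curve in $W$. This rules out alternative (1), and there is a cone vertex $b$ whose label does not cut $W$. Let $h\in H_b$ be a multitwist with support $\mu_b$. Both $g$ and $h$ fix $\alpha$, so $\langle g,h\rangle$ has bounded orbits in $B$. By \S\ref{S:relhyp} it lies in a conjugate of a peripheral subgroup, which must equal both $H$ and $H_b$. Hence $g$ fixes $b$.
\end{proof}

\section{Extensions that are not hierarchically hyperbolic}\label{S:HHG}

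In this section we prove Theorem~\ref{T:notHHG}. The extension of $H$ contains a copy of $\Z^2$ with three directions whose centralizers are unusually large. A hierarchy needs a separate domain for each direction, and the group has no room for the resulting three-dimensional quasiflat. The idea is close in spirit to the branching obstruction of Munro and Petyt \cite{MP}, and Lemma~\ref{L:flat} below is related to the coarse minsets of Azuelos and Hagen \cite{AH}.

\subsection{Big sets}
Let $\Gamma'$ be a hierarchically hyperbolic group \cite{BHS}. It has a set of domains $U$, with hyperbolic spaces $\CC U$ and uniformly coarsely Lipschitz projections $\pi_U\colon\Gamma'\to\CC U$. Each $e\in\Gamma'$ permutes the domains and induces isometries $\CC U\to\CC(eU)$ with $e\pi_U(x)=\pi_{eU}(ex)$. For $h$ of infinite order, $\BigSet(h)$ is the set of $U$ for which $\pi_U(\langle h\rangle)$ is unbounded. We use three facts.
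\begin{itemize}
\item[(H1)] The set $\BigSet(h)$ is finite, nonempty and pairwise orthogonal. A power of $h$ fixes each $U\in\BigSet(h)$ and is loxodromic on $\CC U$. The diameters of $\pi_V(\langle h\rangle)$ for $V\notin\BigSet(h)$ have a common bound \cite[\S6]{DHS}, \cite[Theorem 3.1]{DHS2}.
\item[(H2)] A common bound on the distances between $\pi_U(x)$ and $\pi_U(y)$, over all $U$, bounds $d(x,y)$. This is the uniqueness axiom.
\item[(H3)] A consistent tuple of points, one in each $\pi_U(\Gamma')$, agrees with the projections of some element of $\Gamma'$, up to an error depending only on the consistency constant \cite[Theorem 3.1]{BHS}.
\end{itemize}
An element commuting with $h$ permutes $\BigSet(h)$. It has a power that fixes each $U\in\BigSet(h)$ and both limit points of $\langle h\rangle$ in $\partial\CC U$.

\begin{lemma}\label{L:flat}
Suppose $h$ has infinite order and fixes each member of $\BigSet(h)=\{U_1,\dots,U_m\}$. There is a Lipschitz map $\xi\colon\Z^m\to\Gamma'$, with point preimages of bounded size and with $\xi(k,\dots,k)=h^k$, that has the following property. If $e\in\Gamma'$ fixes each $U_j$ and both limit points of $\langle h\rangle$ in each $\partial\CC U_j$, then $\{x^{-1}ex\mid x\in\xi(\Z^m)\}$ is finite.
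\end{lemma}
\begin{proof}
Given $(k_1,\dots,k_m)$, take the tuple with entry $\pi_{U_j}(h^{k_j})$ at $U_j$ and entry $\pi_V(1)$ at each $V\notin\BigSet(h)$. We check that it is consistent, with a constant independent of the $k_j$. Orthogonal pairs impose no condition. The entries at two domains outside $\BigSet(h)$ are those of the identity element. The entries at $U_j$ and at $V\notin\BigSet(h)$ are those of $h^{k_j}$, up to a bounded error at $V$, by (H1). This gives the required inequality if $V$ is transverse to $U_j$ or nested in it. If $U_j$ is nested in $V$, then since $\pi_{U_j}(\langle h\rangle)$ is unbounded, the bounded geodesic image axiom places the relative projection $\rho^{U_j}_V$ boundedly close to $\pi_V(\langle h\rangle)$, and hence to $\pi_V(1)$.

Let $\xi(k_1,\dots,k_m)$ realize this tuple as in (H3), taking $h^k$ on the diagonal. The map $\xi$ is Lipschitz by (H2). Its point preimages have bounded size because $h$ is loxodromic on each $\CC U_j$.

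Let $x\in\xi(\Z^m)$. In $\CC U_j$, the point $\pi_{U_j}(x)$ is close to a quasi-axis of $h$, whose points $e$ moves a bounded amount. If $V\notin\BigSet(h)$, then also $e^{-1}V\notin\BigSet(h)$. So $\pi_V(ex)=e\pi_{e^{-1}V}(x)$ is close to $e\pi_{e^{-1}V}(1)=\pi_V(e)$, which is close to $\pi_V(1)$ and hence to $\pi_V(x)$. None of these bounds depends on $x$ or $V$. By (H2), the length of $x^{-1}ex$ is bounded.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{T:notHHG}]
Let $P$ be the pair of pants, and let $\alpha_i$ be the boundary curve corresponding to $\tau_i$. Place the marked point in $P$, away from the supports of the twists. This lifts $\tau_1,\tau_2,\tau_3$ to commuting elements of $\Mod(\dot S)$, which we denote by the same names, and which centralize $\pi_1P<\pi_1S$. The elements
\[u_1=\tau_2\tau_3^{-1},\quad u_2=\tau_3\tau_1^{-1},\quad u_3=\tau_1\tau_2^{-1},\quad h=\tau_1\tau_2\tau_3^{-2}\]
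lie in $\Gamma_G$, and any two of the $u_i$ generate a subgroup containing $h$.

For each $i$, choose a simple loop $f_i$ through the marked point that crosses $\alpha_i$ essentially and misses the supports of the other two twists. Then $f_i\in\pi_1S$ commutes with $u_i$. No nontrivial powers of $f_i$ and $h$ commute, because every nontrivial power of $h$ moves the curve $f_i$ and roots in $\pi_1S$ are unique.

Suppose that a finite index subgroup $\Gamma'<\Gamma_G$ is a hierarchically hyperbolic group. Replace $h$, the $u_i$ and the $f_i$ by powers that lie in $\Gamma'$, chosen so that $h$ and the $u_i$ fix each member of $\BigSet(h)$. Put $m=|\BigSet(h)|$ and let $\xi$ be the map of Lemma~\ref{L:flat}. We show that $m\ge3$ and that $m\le2$.

First, $\BigSet(h)\not\subset\BigSet(u_i)$ for each $i$. Otherwise the commuting elements $h$ and $u_i$ are both loxodromic on $\CC U$ for every $U\in\BigSet(h)$, and so have the same limit points there. Since $f_i$ commutes with $u_i$, some nontrivial power $e$ of $f_i$ satisfies the hypothesis of Lemma~\ref{L:flat}. Then $\{h^{-k}eh^k\mid k\in\Z\}$ is finite, so $e$ commutes with a nontrivial power of $h$. This is a contradiction.

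So we may choose $V_i\in\BigSet(h)\setminus\BigSet(u_i)$ for $i=1,2,3$. If $V_i=V_j$ with $i\ne j$, then the abelian group $\langle u_i,u_j\rangle$ has bounded orbits in $\CC V_i$. This is impossible, since it contains a nontrivial power of $h$. Hence $m\ge3$.

Next, $\pi_1P$ commutes with $h$. So suitable powers $e_1,e_2\in\Gamma'$ of two free generators of $\pi_1P$ satisfy the hypothesis of Lemma~\ref{L:flat}, as does $h$ itself. Let $Z$ be the centralizer of $\{e_1,e_2,h\}$ in $\Gamma'$. By the lemma, the triple $(x^{-1}e_1x,\,x^{-1}e_2x,\,x^{-1}hx)$ takes finitely many values on $\xi(\Z^m)$. Thus $\xi(\Z^m)$ lies in finitely many cosets $Zx$, and hence in a bounded neighborhood of $Z$.

Since $e_1$ and $e_2$ do not commute, $Z\cap\pi_1S$ is trivial. So $Z$ embeds in the centralizer in $G$ of the image of $h$, and this centralizer lies in $H$ by almost malnormality. Therefore $Z$ is free abelian of rank at most two. Composing $\xi$ with a nearest point map gives a map $\Z^m\to Z$ with point preimages of bounded size. It is Lipschitz for a word metric on $Z$, because only finitely many elements of $Z$ have a given length in $\Gamma'$. Comparing the growth of balls gives $m\le2$, a contradiction.
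\end{proof}

\end{document}
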